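\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Utility-Privacy Tradeoff with Side Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A published database should be useful to its user and yet leave that user
uncertain about its private attributes. Sankar, Rajagopalan, and Poor
characterized the optimal tradeoff among rate, distortion, and equivocation
when the user holds correlated side information. This paper gives a short,
self-contained proof of their theorem. It rests on: i) one subadditivity
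inequality, valid for every code, which yields both the converse and the
privacy guarantee; and ii) one integral, which analyzes the Wyner-Ziv code of
Li and Anantharam. The proof counts no typical sequences and uses neither
Fano's inequality nor the covering, packing, or Markov lemmas. We also show
that the auxiliary alphabet size $|\mathcal{X}|+1$ printed in the theorem
needs a correction. It is valid if a convex hull is taken; otherwise the sharp
general bound is $|\mathcal{X}|+2$.
\end{abstract}

\section{Introduction}

The public attributes of a database are usually correlated with its private
ones, so an accurate release of the former discloses something about the
latter. A user who has other sources of information can infer still more.
Sankar, Rajagopalan, and Poor \cite{SRP} cast this utility-privacy (U-P)
tradeoff as a source coding problem. Their main result \cite[Th.~2]{SRP} is a
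single-letter description of the rate-distortion-equivocation (RDE) region
when the publisher knows only the statistics of the user's side information.

The delicate part is the privacy guarantee. It asks for a \emph{lower} bound
on the conditional entropy of a long sequence, whereas subadditivity gives
upper bounds. It is customarily obtained from a separate analysis of the
typical sequences of a particular code.

\textit{Our Contributions:} We show that no separate analysis is needed. The
inequality that proves the converse, applied once more with the same auxiliary
variable, bounds the equivocation of \emph{every} code from below
(Lemma~\ref{L_code}). It is then enough to build a code of the right rate for
which one randomly chosen row has nearly the right distribution. One integral
and the weak law of large numbers do this (Lemma~\ref{L_race}). No coding
theorem is assumed, and the informed and uninformed cases
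\cite[Ths.~3 and~1]{SRP} follow by substitution.

Our statement departs from \cite[Th.~2]{SRP} in one respect. That theorem
gives the auxiliary variable $|\mathcal{X}|+1$ letters, where $\mathcal{X}$ is
the encoder's input alphabet. Example~\ref{Ex} shows that this is false in
general. We prove the theorem with the sharp size $|\mathcal{X}|+2$, and we
prove that the printed size is correct once a convex hull is taken.

Section~\ref{S_rel} credits earlier work, and Section~\ref{S_mot} explains the
idea. Sections~\ref{S_mod} and~\ref{S_upt} contain the model and the results,
Section~\ref{S_ill} the example, and Section~\ref{S_con} some closing
comments. The full proof is in the Appendix.

\section{\label{S_rel}Related Work}

Yamamoto \cite{Yamamoto} solved the problem without side information, and
Wyner and Ziv \cite{WZ} solved it without privacy. The argument in \cite{SRP}
combines quantization and binning with Fano's inequality and a typical-set
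estimate. As printed, that estimate \cite[App.~B]{SRP} bounds a conditional
entropy from above, while the step that invokes it requires a bound from
below. Our proof does not use it.

The region can also be recovered from more general results. Kittichokechai and
Caire \cite[Cor.~2]{KC} obtain it with the layered binning scheme of Villard
and Piantanida \cite{VP}. They use the covering and packing lemmas, and a
further lemma that bounds a conditional entropy by the size of a typical set.
The chain-rule decomposition in (\ref{budget}) below appears in their leakage
analysis \cite[App.~A]{KC}. Yachongka and Chou \cite{YC} recover the case in
which only public attributes are encoded from their bounds for distributed
databases. The sufficiency of $|\mathcal{X}|+2$ letters appears there and in
\cite[Cor.~3]{KC}. Shinohara and Yagi \cite{SY} allow any set of encoded
attributes, without side information, and use the method of types.

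For Wyner-Ziv coding alone, the shortest proof we know is that of Li and
Anantharam \cite[Sec.~V]{LA}. It uses the Poisson functional representation
\cite{LE} and a conditional Poisson matching lemma; a finite-alphabet version
of the lemma is used in \cite{Watanabe}. \emph{Our code is theirs}, and
(\ref{output}) is a form of their matching bound. We derive it directly as a
bound on the decoder's output, by a calculation like the one for collision
probabilities in \cite{MJ}.

The shortest route to the theorem that we can assemble from this literature
thus has three parts: the sampling and matching lemmas behind \cite{LA}, the
typical-set leakage analysis of \cite{KC}, and a converse. Here the first part
is one integral, and the second is replaced by one more line of the converse.

Several other ideas are borrowed. Prescribing the law of a random row is the
viewpoint of empirical coordination \cite{CPC}. Schieler and Cuff \cite{SC}
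showed that rate-efficient coordination codes have nearly memoryless backward
channels, which is close in spirit to Lemma~\ref{L_code}. The converse
auxiliary variable and the alphabet reduction are standard
\cite{WZ,SRP,EK}, the reduction at extreme points is known from \cite{Jana},
and our example uses logarithmic loss \cite{CW}. We are not aware of an earlier
counterexample to the size $|\mathcal{X}|+1$.

\section{\label{S_mot}Motivation and Background}

\subsection{Motivation: Privacy from a Rate Constraint}

Imagine that the user learns the database in three stages: first the published
index, then the private attributes, and then everything else. The three stages
together must remove all of the user's initial uncertainty. The first removes
at most the rate, and the second removes exactly the equivocation. An upper
bound on the third stage is therefore a lower bound on the equivocation.
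Subadditivity supplies such an upper bound in terms of a single row.

\subsection{Background: Coding by an Exponential Race}

In the code of \cite{LA}, the two parties share a table of independent
exponential variables, with one cell for each pair of an index and a candidate
sequence. Each party scores a cell by dividing the probability that it assigns
to the candidate by the table entry. The encoder publishes the index of its
best cell, and the user takes its own best cell with that index. The table
serves only to show that a good code exists. It is fixed in the end, so the
code is deterministic and public.

\section{\label{S_mod}Model and Metrics}

\subsection{Model for Databases}

All alphabets are finite, and logarithms are to base $2$. The rows
$(X_i,Y_i,Z_i)$, $i=1,\ldots,n$, are independent with a common law $p(x,y,z)$.
Here $X$ is what the encoder observes, $Y$ is private, and $Z$ is the user's
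side information. Letters of probability zero are discarded. The
reconstruction alphabet $\hat{\mathcal{X}}$ and the distortion function
$\rho:\mathcal{X}\times\hat{\mathcal{X}}\to[0,\infty)$ are arbitrary.

In the notation of \cite{SRP}, $Y=X_{\mathcal{K}_h}$, and $\rho$ depends on
$X$ through the public attributes $X_{\mathcal{K}_r}$, which may overlap the
private ones. The choice $X=X_{\mathcal{K}}$ gives the setting of
\cite[Th.~2]{SRP}, and $X=X_{\mathcal{K}_r}$ gives that of
\cite[Remark~5]{SRP}.

\subsection{Metrics: Rate, Utility, and Privacy}

A code consists of an encoder $J=F_E(X^n)\in\{1,\ldots,M\}$ and a decoder
$\hat{X}^n=F_D(J,Z^n)$. Its rate, distortion, and equivocation are
\begin{equation}
r=\frac1n\log M,\qquad
d=\frac1n\sum_{i=1}^n\mathbb{E}\rho(X_i,\hat{X}_i),\qquad
e=\frac1nH(Y^n|J,Z^n).
\end{equation}
Throughout, $Q$ is uniform on $\{1,\ldots,n\}$ and independent of the source.
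Thus $(X_Q,Y_Q,Z_Q)$ has law $p(x,y,z)$, and
$d=\mathbb{E}\rho(X_Q,\hat{X}_Q)$.

\section{\label{S_upt}Utility-Privacy Tradeoffs}

\begin{definition}
A triple $(R,D,E)$ is \emph{achievable} if, for every $\epsilon>0$ and all
sufficiently large $n$, some code has $r\le R+\epsilon$, $d\le D+\epsilon$,
and $e\ge E-\epsilon$. These triples form the RDE region. Its projection on
$(D,E)$ is the U-P region.
\end{definition}

Call a finite-valued variable $U$ \emph{admissible} if the joint law is
$p(x,y,z)p(u|x)$. In that case $I(X,Y;U|Z)=I(X;U|Z)$, and the chain rule gives
\begin{equation}
H(X,Y|Z)=I(X;U|Z)+H(Y|U,Z)+H(X|Y,U,Z).\label{identity}
\end{equation}

\subsection{U-P Tradeoffs: Statistically Informed Encoder}

The following is \cite[Th.~2]{SRP} with the alphabet size corrected.

\begin{theorem}
\label{T_main}A triple $(R,D,E)$ is achievable if and only if
\begin{equation}
R\ge I(X;U|Z),\qquad D\ge\mathbb{E}\rho(X,f(U,Z)),\qquad E\le H(Y|U,Z)
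\label{region}
\end{equation}
for some admissible $U$ and some function $f$. One may require
$|\mathcal{U}|\le|\mathcal{X}|+2$.
\end{theorem}

\begin{remark}
\label{R_card}The RDE region is also the convex hull of the triples that
satisfy (\ref{region}) with $|\mathcal{U}|\le|\mathcal{X}|$, and hence of
those with $|\mathcal{U}|\le|\mathcal{X}|+1$. For the U-P region,
$|\mathcal{X}|+1$ letters suffice without a convex hull.
\end{remark}

The theorem rests on two lemmas, both proved in the Appendix. The first holds
for every code.

\begin{lemma}
\label{L_code}The variable $V=(Q,J,Z^{Q-1},Z_{Q+1}^n)$ is admissible for the
row $(X_Q,Y_Q,Z_Q)$, and
\begin{subequations}
\begin{align}
r&\ge I(X_Q;V|Z_Q),\label{La}\\
e&\le H(Y_Q|V,Z_Q),\label{Lb}\\
r+e&\ge H(X,Y|Z)-H(X_Q|Y_Q,V,Z_Q).\label{Lc}
\end{align}
\end{subequations}
\end{lemma}

The first two bounds give the converse, and the third gives the privacy
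guarantee. By (\ref{identity}), they can be written together as
\[
0\;\le\;H(Y_Q|V,Z_Q)-e\;\le\;r-I(X_Q;V|Z_Q).
\]
In words, \emph{the slack in the privacy converse never exceeds the slack in
the rate converse}. The second lemma supplies the code.

\begin{lemma}
\label{L_race}Let $U$ be admissible, let $\gamma,\delta>0$, and put
$M=\lceil2^{n(I(X;U|Z)+\gamma)}\rceil$. For all large $n$ there are
deterministic maps $J=F_E(X^n)\in\{1,\ldots,M\}$ and
$\hat{U}^n=g(J,Z^n)\in\mathcal{U}^n$ such that the law of
$(X_Q,Y_Q,Z_Q,\hat{U}_Q)$ is within total variation distance $\delta$ of the
law of $(X,Y,Z,U)$.
\end{lemma}

\subsection{U-P Tradeoffs: Informed Encoder}

Now let the encoder observe the side information as well, so that
$J=F_E(X^n,Z^n)$. Substituting $(X,Z)$ for $X$ in Theorem~\ref{T_main} leads
to \cite[Th.~3]{SRP}.

\begin{theorem}
\label{T_inf}With an informed encoder, $(R,D,E)$ is achievable if and only if
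\begin{equation}
R\ge I(X;\hat{X}|Z),\qquad D\ge\mathbb{E}\rho(X,\hat{X}),\qquad
E\le H(Y|\hat{X},Z)\label{regionI}
\end{equation}
for some joint law $p(x,y,z)p(\hat{x}|x,z)$.
\end{theorem}

\begin{remark}
A constant $Z$ gives the uninformed case \cite{Yamamoto},
\cite[Prop.~2 and Th.~1]{SRP}.
\end{remark}

\section{\label{S_ill}Illustration of Results}

We exhibit an achievable triple that needs all $|\mathcal{X}|+2$ letters.

\begin{example}
\label{Ex}Let $X=(A,Y)$ consist of two attributes, each with at least two
values, and put $m=|\mathcal{X}|$. Both attributes are public and the second
is also private, as the model of \cite{SRP} permits. There is no side
information. For a law $q$ on $\mathcal{X}$, let $q'$ be its $Y$-marginal and
set
\[
\phi(q)=\big(q,H(q),H(q')\big)\in\mathbb{R}^{m+2}.
\]
The $m$ point masses are mapped to the first $m$ unit vectors. For a uniform
law on two letters, the last two coordinates of $\phi$ are $(1,0)$ if the
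letters have the same $Y$-value and $(1,1)$ otherwise. This gives $m+2$
linearly independent vectors. By continuity, a small perturbation gives
strictly positive laws $q_1,\ldots,q_{m+2}$ for which the $\phi(q_k)$ are
still linearly independent.

Let $(p,h,h')$ be the average of the $\phi(q_k)$. Take $p$ as the source law,
let $\hat{\mathcal{X}}=\{1,\ldots,m+2\}$, and put
\[
\rho((a,y),k)=-\log q_k(a,y)-\log q_k'(y),\qquad
(R,D,E)=(H(p)-h,\;h+h',\;h').
\]
This triple is achievable. Indeed, (\ref{region}) holds with equality when $U$
is uniform on $\hat{\mathcal{X}}$, the law of $X$ given $U=k$ is $q_k$, and
$f(k)=k$.

Now let $(U,f)$ be any pair satisfying (\ref{region}) for this triple, and let
$\pi_u$ be the law of $X$ given $U=u$. The rate and privacy constraints say
that $H(X|U)\ge h$ and $H(Y|U)\ge h'$. The distortion constraint says that
\[
h+h'\ge H(X|U)+H(Y|U)+\mathbb{E}\big[D_{\mathrm{KL}}(\pi_U\|q_{f(U)})
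+D_{\mathrm{KL}}(\pi_U'\|q_{f(U)}')\big].
\]
Hence $H(X|U)=h$, $H(Y|U)=h'$, and $\pi_U=q_{f(U)}$ almost surely. It follows
that $\mathbb{E}\phi(q_{f(U)})=(p,h,h')$. By linear independence, $f(U)$ is
uniform on $m+2$ values, so $|\mathcal{U}|\ge m+2$.
\end{example}

\emph{Interpretation:} The Wyner-Ziv problem needs at most $|\mathcal{X}|+1$
letters, and the privacy constraint can cost one more. Already for two binary
attributes, six letters may be needed where \cite[Th.~2]{SRP} allows five.

\section{\label{S_con}Concluding Remarks}

Our privacy argument uses only the rate of a code and the law of one random
row. It therefore applies to any code that has the property in
Lemma~\ref{L_race}. This includes the quantize-and-bin code of \cite{SRP},
whose decoded sequence is jointly typical with the source with high
probability. Like the theorem itself, the proof concerns finite alphabets. We
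have not treated the Gaussian illustration in \cite{SRP}.

\appendix
{}

\subsection{Proofs of Theorems \ref{T_main} and \ref{T_inf}}

\subsubsection{Converse}

We first prove Lemma~\ref{L_code}. Given $Q=i$, the variable $V$ is a function
of $X_i$ and the other rows, and those rows are independent of row $i$. So the
conditional law of $(Y_Q,Z_Q)$ given $X_Q=x$ and $V$ is $p(y,z|x)$, which
means that $V$ is admissible.

The tuples $(V,Z_Q)$ and $(Q,J,Z^n)$ determine each other. Hence, if each of
$A$ and $B$ stands for $X$, $Y$, or a constant,
\begin{equation}
H(A^n|B^n,J,Z^n)\le\sum_{i=1}^nH(A_i|B_i,J,Z^n)=nH(A_Q|B_Q,V,Z_Q).\label{sub}
\end{equation}
We apply (\ref{sub}) three times:
\begin{align}
nr&\ge I(X^n;J|Z^n)=nH(X|Z)-H(X^n|J,Z^n)\ge nI(X_Q;V|Z_Q),\nonumber\\
ne&=H(Y^n|J,Z^n)\le nH(Y_Q|V,Z_Q),\nonumber\\
nH(X,Y|Z)&=H(J|Z^n)+H(Y^n|J,Z^n)+H(X^n|Y^n,J,Z^n)\label{budget}\\
&\le nr+ne+nH(X_Q|Y_Q,V,Z_Q).\nonumber
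\end{align}
Here (\ref{budget}) is the chain rule, since $J$ is a function of $X^n$. This
proves Lemma~\ref{L_code}.

Now let $(R,D,E)$ be achievable. Since $\hat{X}_Q$ is a function $f(V,Z_Q)$,
the bounds (\ref{La}) and (\ref{Lb}) show that, for each $\epsilon>0$, some
pair $(V,f)$ satisfies (\ref{region}) to within $\epsilon$. By Part~B below,
$V$ may be replaced by a variable $U$ on $|\mathcal{X}|+2$ letters. The pairs
$(p(u|x),f)$ on this alphabet form a compact set, on which the three
quantities in (\ref{region}) are continuous. A limit point as $\epsilon\to0$
satisfies (\ref{region}) exactly.

\subsubsection{Achievability}

We next prove Lemma~\ref{L_race}. Bold letters denote sequences of length $n$,
and $p(\bu|\bx)$ and $p(\bu|\bz)$ are products of the single-letter
conditional laws. Independently of the source, draw independent exponential
variables $T(j,\bu)$ of mean one, for $1\le j\le M$ and
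$\bu\in\mathcal{U}^n$. With ties broken by a fixed rule, define
\[
F_E(\bx)=\arg\max_{j}\,\max_{\bu}\frac{p(\bu|\bx)}{T(j,\bu)},\qquad
g(j,\bz)=\arg\max_{\bu}\frac{p(\bu|\bz)}{T(j,\bu)}.
\]

Fix $(\bx,\by,\bz,\bu)$ with $p(\bx,\by,\bz)p(\bu|\bx)>0$. Then $a=p(\bu|\bx)$
and $b=p(\bu|\bz)$ are positive. Let $\mathcal{A}_j$ be the event that
\[
T(k,\bv)>\left(\frac{p(\bv|\bx)}{a}+\mathbf{1}\{k=j\}\frac{p(\bv|\bz)}{b}
\right)T(j,\bu)\qquad\text{for all }(k,\bv)\ne(j,\bu).
\]
On $\mathcal{A}_j$, the first summand forces $F_E(\bx)=j$ and the second
forces $g(j,\bz)=\bu$. In particular, these $M$ events are disjoint. The
coefficients in parentheses sum to $M/a+1/b-2$ over $(k,\bv)\ne(j,\bu)$.
Conditioning on $T(j,\bu)=t$ therefore gives
\[
\Pr(\mathcal{A}_j)=\int_0^\infty\exp(-t)\exp\big(-t(M/a+1/b-2)\big)\,dt
\ge\frac{1}{M/a+1/b}.
\]
Summing over $j$, we obtain
\begin{equation}
\Pr\{\hat{U}^n=\bu\mid\bx,\by,\bz\}\ge\frac{a}{1+a/(Mb)}.\label{output}
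\end{equation}

Let $G$ be the set of tuples $(\bx,\by,\bz,\bu)$ whose rows have empirical
distribution within total variation distance $\delta/2$ of $p(x,y,z,u)$.
Multiply (\ref{output}) by $p(\bx,\by,\bz)$ and sum over $G$:
\begin{equation}
\Pr\{(X^n,Y^n,Z^n,\hat{U}^n)\in G\}\ge
\mathbb{E}\left[\frac{\mathbf{1}\{(X^n,Y^n,Z^n,U^n)\in G\}}{1+\Lambda/M}
\right],\qquad\Lambda=\prod_{i=1}^n\frac{p(U_i|X_i)}{p(U_i|Z_i)}.\label{good}
\end{equation}
On the right, the rows are independent with law $p(x,y,z,u)$. By the weak law
of large numbers, the indicator tends to $1$ and $\frac1n\log\Lambda$ tends to
$H(U|Z)-H(U|X)=I(X;U|Z)$, both in probability. Thus $\Lambda/M\to0$ in
probability, and the right side of (\ref{good}) tends to $1$.

For each large $n$, we can therefore fix a table $T$ for which $G$ has
probability at least $1-\delta/2$. For this deterministic code, the law of row
$Q$ is the expected empirical distribution. It is thus within
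$\delta/2+\delta/2$ of $p(x,y,z,u)$, which proves Lemma~\ref{L_race}.

\subsubsection{Proof of Equivocation}

Let $(U,f)$ satisfy (\ref{region}), and put $\gamma=\epsilon/3$. Use the code
of Lemma~\ref{L_race} with $\hat{X}_i=f(\hat{U}_i,Z_i)$. Expectations and
conditional entropies are continuous functions of a law on a fixed finite
alphabet. So, for $\delta$ small enough and all large $n$,
\[
r\le I(X;U|Z)+2\gamma,\qquad d\le D+\gamma,\qquad
H(X_Q|Y_Q,\hat{U}_Q,Z_Q)\le H(X|Y,U,Z)+\gamma.
\]
Since $\hat{U}_Q$ is a function of $(V,Z_Q)$, the bound (\ref{Lc}) and then
(\ref{identity}) give
\[
e\ge H(X,Y|Z)-H(X_Q|Y_Q,\hat{U}_Q,Z_Q)-r\ge H(Y|U,Z)-3\gamma\ge E-\epsilon.
\]
Hence $(R,D,E)$ is achievable, and Theorem~\ref{T_main} follows.
\hfill$\blacksquare$

\subsubsection{Informed Encoder Case}

Apply Theorem~\ref{T_main} with $(X,Z)$ as the encoder's observation. The
region is (\ref{region}) with $U$ drawn from any $p(u|x,z)$. Given such a pair
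$(U,f)$, the variable $\hat{X}=f(U,Z)$ is conditionally independent of $Y$
given $(X,Z)$. It satisfies $I(X;\hat{X}|Z)\le I(X;U|Z)$ and
$H(Y|\hat{X},Z)\ge H(Y|U,Z)$, so (\ref{regionI}) holds. For the other
direction, take $U=\hat{X}$ and $f(u,z)=u$. This proves
Theorem~\ref{T_inf}.\hfill$\blacksquare$

\subsection{Proof of the Alphabet Bounds}

Let $V$ be admissible and let $f$ be given. Write $q_v$ for the law of $X$
given $V=v$. Consider weights $w_v\ge0$ satisfying the $|\mathcal{X}|$
equations
\begin{equation}
\sum_vw_vq_v(x)=p(x),\qquad x\in\mathcal{X}.\label{weights}
\end{equation}
Such weights sum to one, and $w_vq_v(x)p(y,z|x)$ defines an admissible
variable. The conditional law of $(X,Y,Z)$ given $V=v$ does not depend on $w$.
Hence $H(X|V,Z)$, $H(Y|V,Z)$, and $\mathbb{E}\rho(X,f(V,Z))$ are linear
in $w$.

Add to (\ref{weights}) two equations that hold the two entropies at their
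original values; the first also preserves $I(X;V|Z)$. The resulting polytope
contains the original weights, and the distortion attains its minimum at a
vertex. A vertex of the set of nonnegative solutions of $k$ linear equations
has at most $k$ nonzero coordinates. So $|\mathcal{X}|+2$ letters suffice.

It remains to verify Remark~\ref{R_card}. For the U-P region, omit the
equation for $H(X|V,Z)$, which leaves $|\mathcal{X}|+1$ equations. For the
convex hull, write the original weights as a convex combination of vertices of
the polytope defined by (\ref{weights}) alone. Each vertex uses at most
$|\mathcal{X}|$ letters, so by linearity the RDE region lies in the stated
hull. The reverse inclusion holds because the region (\ref{region}) is convex:
an independent time-sharing variable can be made part of $U$.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{SRP} L.~Sankar, S.~R. Rajagopalan, and H.~V. Poor, ``Utility-privacy
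tradeoffs in databases: An information-theoretic approach,'' \emph{IEEE Trans.
Inf. Forensics Security}, vol.~8, no.~6, 2013. References are to the version
arXiv:1102.3751.

\bibitem{Yamamoto} H.~Yamamoto, ``A source coding problem for sources with
additional outputs to keep secret from the receiver or wiretappers,''
\emph{IEEE Trans. Inf. Theory}, vol.~29, no.~6, 1983.

\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source
coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory},
vol.~22, no.~1, 1976.

\bibitem{KC} K.~Kittichokechai and G.~Caire, ``Privacy-constrained remote
source coding,'' arXiv:1605.01880, 2016.

\bibitem{VP} J.~Villard and P.~Piantanida, ``Secure multiterminal source
coding with side information at the eavesdropper,'' \emph{IEEE Trans. Inf.
Theory}, vol.~59, no.~6, 2013; arXiv:1105.1658.

\bibitem{YC} V.~Yachongka and R.~A. Chou, ``Privacy-constrained function
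computation in distributed databases,'' arXiv:2610.41034, 2026.

\bibitem{SY} N.~Shinohara and H.~Yagi, ``Unified expression of utility-privacy
trade-off in privacy-constrained source coding,'' arXiv:2105.10135, 2021.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot
achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~5, 2021; arXiv:1812.03616.

\bibitem{LE} C.~T. Li and A.~El Gamal, ``Strong functional representation
lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory},
vol.~64, no.~11, 2018.

\bibitem{Watanabe} S.~Watanabe, ``Tight exponential strong converses for lossy
source coding with side-information and distributed function computation,''
arXiv:2504.16380, 2025.

\bibitem{MJ} R.~Moulton and Y.~Jiang, ``Maximally consistent sampling and the
Jaccard index of probability distributions,'' in \emph{Proc. IEEE Int. Conf.
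Data Mining}, 2018.

\bibitem{CPC} P.~Cuff, H.~H. Permuter, and T.~M. Cover, ``Coordination
capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{SC} C.~Schieler and P.~Cuff, ``A connection between good
rate-distortion codes and backward DMCs,'' arXiv:1307.7770, 2013.

\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

\bibitem{Jana} S.~Jana, ``Alphabet sizes of auxiliary random variables in
canonical inner bounds,'' in \emph{Proc. Conf. Information Sciences and
Systems}, 2009.

\bibitem{CW} T.~A. Courtade and T.~Weissman, ``Multiterminal source coding
under logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1,
2014; arXiv:1110.3069.

\end{thebibliography}

\end{document}
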